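# Index of Dirac–Schrödinger Operators and Adiabatic Limits for Potentials with Jumping Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the adiabatic limit of the eta invariant, as a real number, for fibrations whose fibrewise Dirac operators acquire a kernel along a submanifold $\Sigma$ of the base. The theorems of Bismut–Cheeger and Dai exclude this case. Under a transversality condition, the limit is the sum of the integrated eta form, the eta invariant of a Dirac operator on $\Sigma$, and a Chern–Simons integral over $\Sigma$. We deduce an index theorem for non-Fredholm Dirac–Schrödinger operators on open space of odd dimension $d\geq3$. They are Fredholm between weighted spaces, and their index differs from the Witten index by the same two terms. For $d=3$ the condition holds for an open and dense set of potentials.

## 1 Introduction

Our aim is to count the solutions of $Du=0$ for a Dirac–Schrödinger operator $D=i\partial\!\!\!/+A$ in $L^2(\mathbb R^d,\mathbb C^r\otimes H)$ whose potential is not invertible at infinity. For such operators Fürst [F1] calculated the principal trace, whose limit is the Witten index
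$$\operatorname{ind}_WD=\lim_{t\to\infty}\operatorname{tr}_{L^2(\mathbb R^d,H)}\operatorname{tr}_{\mathbb C^r}\big(e^{-tD^*D}-e^{-tDD^*}\big).$$
This can be any real number, so it is not itself a count of solutions. The missing term is governed by the tangential operator on a sphere of radius $\Lambda\to\infty$. That is an adiabatic limit in which the fibrewise kernel jumps, and most of this paper treats such limits for general fibrations.

Let $M\to B$ be a fibration of closed spin manifolds with fibre $Z$ and with $\dim M$ odd. Let $A=(A(y))_{y\in B}$ be a family of twisted fibrewise Dirac operators, and let $Q_\Lambda$ be the twisted Dirac operator of $M$ for the metric $g_B+\Lambda^{-2}g_Z$. We also allow smoothing perturbations of $A$. For a Dirac operator $Q$ and a real number $a$ outside its spectrum, put
$$\xi_a(Q):=\tfrac12\eta(Q)+\tfrac12\sum_{\beta\in\operatorname{spec}Q}\big(\operatorname{sgn}(\beta-a)-\operatorname{sgn}\beta\big).\tag{1.1}$$
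Denote by $\tilde\eta_T$ the Bismut–Cheeger eta form with its time integral cut off at $T$, and let $\Sigma:=\{y:\ker A(y)\neq0\}$ be the *crossing locus*.

**Hypothesis** (Hypothesis 2.5). Near $\Sigma$, the small eigenvalues of $A$ define a finite rank bundle $F$ on which $A$ is Clifford multiplication by a section $\phi$ of a Euclidean bundle $N$. The section is transversal to zero, and the projected connection on $F$ is a Clifford connection.

The main case is that of *simple crossings*, where the Clifford structure is automatic and only transversality is assumed.

* For odd-dimensional fibres, one simple eigenvalue crosses zero along a hypersurface.
* For even-dimensional fibres and index zero, $A^+$ has a one-dimensional kernel along a submanifold of codimension two.

The next strata of non-invertible operators have codimension $4$ and $8$ respectively. By Thom's transversality theorem, the hypothesis therefore holds for an open and dense set of perturbations if $\dim B=2$ in the first case, and if $\dim B\leq7$ in the second. For circle fibres twisted by a line bundle there are no further strata, and $\dim B$ is unrestricted.

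The locus $\Sigma$ carries a natural Dirac operator $D_\Sigma$, twisted by the Berry connection of $\ker A$. It also carries a Chern–Simons number $\Theta$, which compares the connections on $TB|_\Sigma$ and $T\Sigma\oplus N$. Both are given in Definition 2.6. Our main result is the following.

**Theorem** (Theorem 6.2). *Assume Hypothesis 2.5. As $\Lambda\to\infty$, the eigenvalues of $Q_\Lambda$ which stay bounded converge to those of $D_\Sigma$. For $a\notin\operatorname{spec}D_\Sigma$ both limits below exist, and*
$$\lim_{\Lambda\to\infty}\xi_a(Q_\Lambda)=\lim_{T\to\infty}\int_B\hat A(B)\,\tilde\eta_T+\xi_a(D_\Sigma)+\Theta.\tag{1.2}$$

We stress that (1.2) holds in $\mathbb R$, so it controls the spectral flow of $Q_\Lambda$. Some hypothesis is necessary for this. In Example 6.3 the family is invertible except at one point, and the eta invariant is unbounded.

We return to open space. Let $A$ be a potential with discrete spectrum as in Hypothesis 7.1, homogeneous of degree zero at infinity. Let $\Sigma\subset S^{d-1}$ be its crossing locus at infinity, and put $L^2_a:=\langle x\rangle^{1/2-a}L^2$.

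**Theorem** (Theorem 7.3). *The Witten index of $D$ exists. For $a\notin\operatorname{spec}D_\Sigma$ the operator $D$ is Fredholm from its maximal domain in $L^2_a$ to $L^2_{a+1}$, with index*
$$\operatorname{ind}_aD=\operatorname{ind}_WD+\xi_a(D_\Sigma)+\Theta.\tag{1.3}$$
*For simple crossings, $\Theta=0$.*

Thus the Witten index is the interior term of an index theorem of Atiyah–Patodi–Singer type, whose boundary term lives on $\Sigma$. For simple crossings it is also the mean value over $a$ of the integers $\operatorname{ind}_aD$. If $d=3$ and $\Sigma$ is a single curve, then $\operatorname{ind}_0D$ is the integer nearest to $\operatorname{ind}_WD$ (Corollary 7.4).

We do not treat singular crossing loci, which occur for generic families over bases of higher dimension. Nor do we treat potentials with continuous spectrum.

We now place these results in context. Callias [Ca] and Anghel [An] assume that the potential is invertible at infinity, and Kottke [Ko] allows a kernel of constant rank. Without such assumptions, recent work has computed traces and the Witten index of [GS], on $\mathbb R^d$ in [F1], [F2], [F3] and on hyperbolic space in [Ke]. These formulas do not count zero modes.

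The adiabatic limit formula is due to Bismut and Cheeger [BC] for invertible families, and to Dai [Da] for kernels of constant rank. Bunke–Schick [BS] and Liu [L1] treat families made invertible by a smoothing perturbation, in the sense of Melrose and Piazza. For odd-dimensional fibres each of these assumptions forces the index class in $K^1(B)$ to vanish (cf. [Eb]).

The closest earlier work is that of Wittmann [W1]. For simple crossings along a hypersurface she constructed $\tilde\eta$ as an integrable form and found the limit of the Chern forms. Her thesis [W2] also takes up the adiabatic limit, but we know of no earlier proof of a formula for it.

Two finite rank cases of (1.2) are essentially known. For zero-dimensional fibres it is a real-valued form of the embedding formula of Bismut and Zhang [BZ] (cf. [L2]). For scalar potentials it is close to the domain wall theorem of [FF]. For $d=3$, the reduction of (1.3) modulo integers is analogous to Haldane's formula for the Hall conductivity of a metal [Ha].

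Our localization argument follows Bismut–Lebeau [BL], and our treatment of superconnections follows [BGV, Chapter 9] and [Bi]. A direct proof of (1.2) would also need heat kernel estimates at all times between $\Lambda^{-2}$ and $1$. We avoid these by adding a *mirror family*, whose small eigenvalues are those of $A$ with the opposite sign. The two families can be coupled into an invertible one without any spectral flow. The mirror family is then evaluated by bordism, in the spirit of the geometric proofs of the Bismut–Zhang formula (cf. [FXZ]).

## 2 Families of operators, Chern forms and eta invariants

In this chapter we fix the framework, quote two known theorems, and state our hypothesis. Throughout, $Y$ is a Riemannian spin manifold which is closed or has cylindrical ends $[0,\infty)\times B$. On the ends all data are independent of the coordinate $\tau\in[0,\infty)$. Integrals of forms over $Y$ are taken over the compact part.

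**Definition 2.1.** A *geometric family* over $Y$ consists of a fibre bundle $M\to Y$ with closed spin fibres, a vertical metric, a horizontal distribution, a Hermitian twisting bundle with connection, and a smooth family $P$ of self-adjoint smoothing operators. It is *odd* or *even* according to the parity of the fibre dimension. Disjoint unions and zero-dimensional fibres are allowed. In the even case the twisting bundle is graded and $P$ is odd. We write $A$ for the sum of $P$ and the fibrewise Dirac operator. It acts on a Hilbert bundle $\mathcal H$ with the standard unitary connection $\nabla$.

An *abstract family* is a function $A(y)=A_0+A_1(y)$ on a trivial Hilbert bundle with the trivial connection. Here $A_0$ is self-adjoint with resolvent in some Schatten class. The operator $A_1(y)$ is symmetric, and it is smooth in $y$ as a bounded operator on $\operatorname{Dom}|A_0|^s$ for every $s\geq0$. Abstract families count as odd.

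The word *family* refers to either kind, or to a direct sum of the two with a smoothing perturbation.

**Definition 2.2.** Let $S$ be the spinor bundle of $Y$. For an odd family put $\mathsf A:=\gamma\otimes A$ on $S\otimes\mathcal H$, where $\gamma$ is the chirality. If $\dim Y$ is odd, we double $S$ to obtain such an involution. For an even family put $\mathsf A:=1\otimes A$, and tensor Clifford multiplication $c$ with the grading of $\mathcal H$. In both cases $\mathsf A$ anticommutes with $c$. Define
$$Q_\Lambda:=D_H+\Lambda\mathsf A+\Lambda^{-1}C_0,\qquad D_H:=\sum_ic(e_i)\nabla_{e_i}.$$
Here $C_0$ is the bounded term given by the curvature of the horizontal distribution. For $P=0$ this is the Dirac operator of $M$ for the metric $g_Y+\Lambda^{-2}g_Z$ (see [BC, Section 4]).

For geometric families with $P\neq0$ we extend (1.1) by requiring that $\xi_a(Q_\Lambda)$ changes by the spectral flow when $P$ is switched on.

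Let $\mathbb A_t$ be the rescaled Bismut superconnection plus $\sqrt t\,\chi(t)P$, where $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. Write its normalized Chern character form on $(0,\infty)\times Y$ as $\operatorname{ch}_t+dt\wedge\alpha_t$. Then
$$\tilde\eta_T:=\int_0^T\alpha_t\,dt,\qquad d\tilde\eta_T=\operatorname{ch}_T-\operatorname{ch}_0,\tag{2.1}$$
where $\operatorname{ch}_0$ is the local families index form. For abstract families we only use $\operatorname{ch}_t$ with $t\geq1$, defined by $\mathbb A_t=\sqrt tA+\nabla$.

Signs are chosen so that the next two theorems hold as stated. For a scalar potential $f$ on a bundle $L$, this means $\operatorname{ch}_t=\frac12d\operatorname{erf}(\sqrt tf)\wedge\operatorname{ch}(L)$.

If $\dim M$ is even, the operator over $Y$ is graded. On the ends its positive part is, up to a unitary factor, $\partial_\tau+Q_\Lambda$, where $Q_\Lambda$ belongs to $B$. For $a\notin\operatorname{spec}Q_\Lambda$ let $I_a(A,\Lambda)$ be its index on $e^{-a\tau}L^2$. We use the same notation for abstract families over odd-dimensional $Y$.

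**Theorem 2.3** ([APS]). *For a geometric family on a Riemannian product $Y\times Z$ of even dimension, and for every $T\geq0$,*
$$I_a(A,\Lambda)=\int_Y\hat A(Y)\operatorname{ch}_T+\xi_a(Q_\Lambda)-\int_B\hat A(B)\,\tilde\eta_T.\tag{2.2}$$

For $T=0$, $P=0$ and small $a$ this is the theorem of [APS]. Varying $P$ or $a$ changes both sides by the same spectral flow, and (2.1) gives the case $T>0$.

**Theorem 2.4** ([BC] for $P=0$; [BS, Section 5] and [L1] in general). *For an invertible geometric family over a closed manifold $B$, with $\dim M$ odd, the operator $Q_\Lambda$ is invertible for large $\Lambda$, and*
$$\lim_{\Lambda\to\infty}\xi_0(Q_\Lambda)=\lim_{T\to\infty}\int_B\hat A(B)\,\tilde\eta_T.$$

This is the functoriality theorem for eta forms with perturbation operators, applied to $M\to B\to\mathrm{pt}$.

We write $V$ for the crossing locus in a general $Y$, and reserve $\Sigma$ for the locus in $B$.

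**Hypothesis 2.5.** Over a neighbourhood $U$ of $V$ there is a finite rank spectral subbundle $F\subset\mathcal H$ of $A$ containing all kernels, with projection $p$ and connection $\nabla^F=p\nabla p$. There is an oriented Euclidean bundle $N\to U$ with metric connection, whose rank $k\geq1$ has the parity of the family, such that:

1. There is a parallel linear map $\hat c$ from $N$ to the self-adjoint endomorphisms of $F$ with $\hat c(n)^2=|n|^2$. For even families its values are odd.
2. $A|_F=\hat c(\phi)$ for a section $\phi$ of $N$ which is transversal to the zero section.

For simple crossings, $N$ is the bundle of all self-adjoint, respectively all odd self-adjoint, endomorphisms of $F$.

**Definition 2.6.** We identify the normal bundle of $V$ with $N$ by the isometric part of $\nabla\phi$. At each point of $V$ there is then an orthonormal normal basis with $\nabla_{e_j}\phi=\lambda_je_j$ and $\lambda_j>0$. Let $\hat c$ act on $S\otimes F$ as in Definition 2.2, so that it anticommutes with $c$. The operators
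$$\Gamma_j:=c(e_j)\hat c(e_j),\qquad j=1,\dots,k,$$
are commuting self-adjoint involutions. Let $S_V:=\ker(k+\sum_j\Gamma_j)$. This bundle is preserved by $c(TV)$. On the other hand, the operators
$$c(e_j),\quad\hat c(e_j),\quad c(e_i)c(e_j),\quad\hat c(e_i)\hat c(e_j)\qquad(i\neq j)\tag{2.3}$$
anticommute with $\Gamma_j$, so their compressions to $S_V$ vanish.

Locally $F$ is the spinor module of $N$ tensored with a graded bundle $K$ with connection. By (2.3), $S_V$ with the compressed connection is locally the spinor bundle of $V$ twisted by $K$. Let $D_V$ be its Dirac operator, and put $\varkappa:=\operatorname{ch}(K^+)-\operatorname{ch}(K^-)$.

If $\dim V$ is even, we orient $V$ so that the index density of $D_V$ is $\hat A(V)\varkappa$. A locus $\Sigma$ of odd dimension is oriented so that $\mathbb R\times\Sigma$ has this orientation. Let $\vartheta$ be the Chern–Simons form of the two connections on $TY|_V=TV\oplus N$, so that
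$$d\vartheta=\hat A(V)\hat A(N)-\hat A(Y)|_V.$$
Finally, put
$$\Theta:=\int_\Sigma\vartheta\,\hat A(N)^{-1}\varkappa.$$

For a simple eigenvalue $f$ crossing zero, $\Sigma$ is oriented as the boundary of $\{f>0\}$, and $D_\Sigma$ is twisted by the line bundle $\ker A$.

## 3 Localization of the resolvent at the crossing locus

We assume Hypothesis 2.5 and show that $Q_\Lambda$ converges to $D_V$ in the norm resolvent sense. Let $D^F$ be the Dirac operator of $S\otimes F$ over $U$, and put $Q^F_\Lambda:=D^F+\Lambda\hat c(\phi)$.

**Lemma 3.1.** *Let $\psi_0,\psi_1\geq0$ be smooth with $\psi_0^2+\psi_1^2=1$, where $\psi_0$ is supported in $U$ and equals $1$ near $V$. Put $u_0:=\psi_0pu$ and $u_1:=(\psi_0(1-p)u,\psi_1u)$. Then $\|u\|^2=\|u_0\|^2+\|u_1\|^2$, and there are $c_0,C>0$ such that for large $\Lambda$,*
$$\big(\|Q^F_\Lambda u_0\|^2+c_0^2\Lambda^2\|u_1\|^2\big)^{1/2}\leq\|Q_\Lambda u\|+C\|u\|.\tag{3.1}$$

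*Proof.* The operators $\psi_0p$, $\psi_0(1-p)$ and $\psi_1$ commute with $\mathsf A$ and have bounded commutators with $D_H$. Moreover $(Q_\Lambda-Q^F_\Lambda)p$ is bounded uniformly in $\Lambda\geq1$. It remains to estimate a component $w$ of $u_1$.

On such sections $|A|$ is bounded below. The anticommutator of $D_H$ and $\mathsf A$ is $\sum_ic(e_i)[\nabla_{e_i},\mathsf A]$, which is bounded relative to $A$. Hence, for large $\Lambda$,
$$\|(D_H+\Lambda\mathsf A)w\|^2\geq\Lambda^2\|Aw\|^2-C\Lambda(\|Aw\|+\|w\|)\|w\|\geq c_0^2\Lambda^2\|w\|^2.\qquad\square$$

Near $V$ we use normal coordinates $x$, and we identify all bundles with pull-backs from $V$ by parallel transport along normal geodesics. The volume form is $\varrho\,dx\,d\mathrm{vol}_V$ with $\varrho=1+O(|x|)$. Fix a cut-off $\psi(|x|)$ supported in a small tube and equal to $1$ near $V$. Define
$$J_\Lambda v:=G_\Lambda v,\qquad G_\Lambda:=n_\Lambda\,\psi\,\exp\Big(-\tfrac\Lambda2\sum_j\lambda_jx_j^2\Big).$$
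The positive function $n_\Lambda$ on $V$ is chosen so that $\int G_\Lambda^2\varrho\,dx=1$. Thus $J_\Lambda$ is an isometry from $L^2(V,S_V)$ into $L^2(Y,S\otimes\mathcal H)$.

**Lemma 3.2.** *We have $\|(1-J_\Lambda J_\Lambda^*)(Q_\Lambda\pm i)^{-1}\|\to0$ as $\Lambda\to\infty$.*

*Proof.* Let $\|u\|+\|Q_\Lambda u\|\leq1$, and choose $\psi_0$ supported in $|x|<\delta$. Lemma 3.1 gives $\|u-u_0\|\leq C_\delta/\Lambda$ and $\|Q_\Lambda^Fu_0\|\leq C_\delta$. By the Lichnerowicz formula,
$$\|Q^F_\Lambda u_0\|^2\geq\|\nabla u_0\|^2+\Lambda^2\big\||\phi|u_0\big\|^2+\Lambda\sum_i\langle c(e_i)\hat c(\nabla_{e_i}\phi)u_0,u_0\rangle-C.\tag{3.2}$$
We compare this with the harmonic oscillator on the normal fibres,
$$h_\Lambda=\sum_j\big(-\partial_{x_j}^2+\Lambda^2\lambda_j^2x_j^2+\Lambda\lambda_j\Gamma_j\big).$$
Its kernel is the Gaussian times $S_V$, and its other eigenvalues are at least $2\Lambda\min_j\lambda_j$.

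In (3.2) we drop the horizontal derivatives and replace the metric, $\phi$ and $\nabla\phi$ by their leading Taylor terms. Each replacement has relative error $O(\delta)$. Therefore
$$\|Q^F_\Lambda u_0\|^2\geq(1-C\delta)\langle h_\Lambda u_0,u_0\rangle-C(\delta\Lambda+1),$$
where the inner product uses $dx\,d\mathrm{vol}_V$ and $C$ is independent of $\delta$. The squared distance from $u_0$ to $\ker h_\Lambda$ is thus at most $C\delta+C_\delta/\Lambda$. Multiplying the Gaussian by $\psi$ causes an exponentially small error. Now let $\Lambda\to\infty$, and then $\delta\to0$. $\square$

**Lemma 3.3.** *The operator $R_\Lambda:=Q_\Lambda J_\Lambda-J_\Lambda D_V$ satisfies*
$$\|R_\Lambda v\|\leq C\|v\|_{H^1},\qquad\|J_\Lambda^*R_\Lambda v\|\leq C\Lambda^{-1/2}\|v\|_{H^1}.$$

*Proof.* Let $f_\alpha$ be the horizontal lifts of an orthonormal frame of $V$. Taylor expansion of the metric and the connection gives
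$$D^F=\sum_jc(e_j)\partial_{x_j}+\sum_\alpha c(f_\alpha)\nabla_{f_\alpha}+O(|x|)\nabla_f+O(|x|^2)\partial_x+O(|x|),$$
where $\nabla$ is the pulled back connection of $(S\otimes F)|_V$ (cf. [BL, Section 8]). Also $\phi=\sum_j\lambda_jx_je_j+\phi_2$ with $\phi_2=O(|x|^2)$.

On $J_\Lambda v$, a factor $x$ contributes $O(\Lambda^{-1/2})$, a derivative $\partial_x$ contributes $O(\Lambda^{1/2})$, and a horizontal derivative of $G_\Lambda$ contributes $O(1)$. The operator $\sum_j(c(e_j)\partial_{x_j}+\Lambda\lambda_jx_j\hat c(e_j))$ annihilates the Gaussian times $S_V$. Hence, up to $O(\Lambda^{-1/2}\|v\|_{H^1})$,
$$R_\Lambda v=\sum_\alpha(f_\alpha G_\Lambda)c(f_\alpha)v+G_\Lambda\sum_\alpha c(f_\alpha)\big(\nabla_{f_\alpha}-\nabla^{S_V}_{f_\alpha}\big)v+\Lambda G_\Lambda\hat c(\phi_2)v+(1-p)[D_H,p]J_\Lambda v.$$
All four terms are $O(\|v\|)$. The last three are pointwise orthogonal to $S_V$, the third one by (2.3), so $J_\Lambda^*$ annihilates them. For the first term we differentiate the normalization and find
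$$\int G_\Lambda(f_\alpha G_\Lambda)\varrho\,dx=-\tfrac12\int G_\Lambda^2(f_\alpha\varrho)\,dx=O(\Lambda^{-1/2}).\qquad\square$$

**Proposition 3.4.** *Let $b$ and $b_V$ be bounded self-adjoint operators with $bJ_\Lambda=J_\Lambda b_V$. For $f\in C_0(\mathbb R)$,*
$$\big\|f(Q_\Lambda+b)-J_\Lambda f(D_V+b_V)J_\Lambda^*\big\|\xrightarrow{\Lambda\to\infty}0,$$
*uniformly for $b$ in bounded sets.*

*Proof.* Put $T_\Lambda:=(Q_\Lambda+b\pm i)^{-1}$ and $T_V:=(D_V+b_V\pm i)^{-1}$. Then
$$T_\Lambda-J_\Lambda T_VJ_\Lambda^*=T_\Lambda(1-J_\Lambda J_\Lambda^*)\big(1-R_\Lambda T_VJ_\Lambda^*\big)-T_\Lambda J_\Lambda\big(J_\Lambda^*R_\Lambda T_V\big)J_\Lambda^*.$$
Since $T_V$ maps into $H^1$, both terms tend to zero by Lemmas 3.2 and 3.3. The Stone–Weierstrass theorem gives the claim for general $f$. $\square$

**Corollary 3.5.** *Let $\dim V$ be even, and let $\Sigma\subset B$ be the cross-section of the ends of $V$. For $a\notin\operatorname{spec}D_\Sigma$ and large $\Lambda$,*
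$$I_a(A,\Lambda)=\int_V\hat A(V)\varkappa+\xi_a(D_\Sigma).$$

*Proof.* Conjugation by the weight adds a term $b$, which is a multiple of $c(d\tau)$ times the grading, cut off inside the product region. It commutes with the $\Gamma_j$, so Proposition 3.4 applies. The operator $D_V+b_V$ is Fredholm. For large $\Lambda$, the spectral subspaces of the two operators for a small interval around $0$ therefore have the same graded dimension. The index on $V$ is given by [APS]. $\square$

**Remark 3.6.** These proofs also apply to $\lambda A$, where $\lambda$ is a positive smooth function which is constant on each end. The operator $D_V$ does not depend on $\lambda$. All estimates are uniform when $\log\lambda$ ranges over a bounded subset of $C_b^\infty$.

## 4 Concentration of the Chern forms

We next compute the limit of $\operatorname{ch}_t$ under Hypothesis 2.5. For simple crossings along a hypersurface the result is due to Wittmann [W1].

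**Lemma 4.1.** *Away from $V$, the form $\operatorname{ch}_t$ decays exponentially as $t\to\infty$. Near $V$ it differs by an exponentially small form from the Chern form of a superconnection*
$$\mathbb B_t=\sqrt t\,\hat c(\phi)+\nabla^F+\sum_{j\geq2}t^{(1-j)/2}\omega_j$$
*on $F$, where $\omega_j$ is a smooth $j$-form with values in $\operatorname{End}F$.*

*Proof.* Let $\delta_t$ multiply $j$-forms by $t^{-j/2}$. For $t\geq1$ we have $\mathbb A_t=\sqrt t\,\delta_t\mathbb A_1\delta_t^{-1}$. The difference $\mathbb A_1^2-A^2$ has positive form degree and is bounded relative to $A$. The resolvent of $\mathbb A_1^2$ is therefore a finite Neumann series, defined off the spectrum of $A^2$.

Near $V$, let $\Pi$ be the Riesz projection of $\mathbb A_1^2$ for the eigenvalue $|\phi|^2$. It commutes with $\mathbb A_1$, and its part of degree zero is $p$. The operator $(1-\Pi)e^{-t\mathbb A_1^2}$ is a contour integral over a curve in a half-plane $\operatorname{Re}z\geq c_0>0$. Splitting off the trace-class factor $e^{-\mathbb A_1^2}$ shows that its trace norm decays exponentially. Away from $V$ the same argument applies with $\Pi=0$.

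Put $g:=\Pi p+(1-\Pi)(1-p)$. Its part of degree zero is $1$, so it is invertible, and $\Pi g=gp$. Thus $g^{-1}\mathbb A_1g$ restricts to a superconnection $\mathbb B_1$ on $F$. The identity $\Pi^2=\Pi$ shows that the degree one part of $g$ is off-diagonal with respect to $p$. Hence the parts of $\mathbb B_1$ of degree zero and one are $\hat c(\phi)$ and $\nabla^F$. Conjugation does not change Chern forms, and rescaling by $\delta_t$ gives the claim. $\square$

**Proposition 4.2.** *Let $\dim V$ be even. For every smooth even form $\omega$,*
$$\lim_{t\to\infty}\int_Y\omega\operatorname{ch}_t=\int_V\omega\,\hat A(N)^{-1}\varkappa.$$

*Proof.* By transversality, $\phi$ identifies a tube around $V$ with a disc bundle in $N|_V$, and becomes the tautological section $x$. Pull $\mathbb B_t$ back by $x\mapsto x/\sqrt t$. The result converges, locally with all derivatives, to
$$\hat c(x)+\nabla^F|_V.\tag{4.1}$$
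Its curvature is the scalar $|x|^2$ plus a nilpotent term which is $O(1+|x|)$ uniformly in $t$. Its Chern form is therefore bounded by a polynomial times $e^{-|x|^2}$. By dominated convergence, the limit is the integral over $V$ of $\omega$ times the fibre integral of the Chern form of (4.1).

By the Mathai–Quillen formula [MQ], this fibre integral is $\pm\hat A(N)^{-1}\varkappa$. The case of odd $k$ reduces to that of even $k$ by adding a trivial line. The sign depends only on the dimensions.

To find it, take a closed $Y$ and a geometric family with $\int_V\hat A(V)\varkappa\neq0$. Lemma 5.1 below provides such families, for example on $S^k\times V$. Then $\int_Y\hat A(Y)\operatorname{ch}_t$ is the index over $Y$, which equals $\int_V\hat A(V)\varkappa$ by Corollary 3.5. So the sign is positive. $\square$

## 5 Construction of the mirror family

We call the data $(N,F,\hat c,\phi)$ near $V$, together with their connections, *crossing data*. Their *mirror* is obtained by replacing $\hat c$ with $-\hat c$ and, in the even case, reversing the grading of $F$.

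Fix a small $\delta>0$. The *trivial family* is, in the odd case, $-i\partial_\theta+\delta$ on $\mathbb C^n$-valued functions over a circle of length $\pi/\delta$. In the even case it is $\delta$ times the flip on the graded space $\mathbb C^n\oplus\mathbb C^n$. It has a constant unitary symmetry which reverses the sign of $A$ and of the grading, if there is one. Over a closed base, with $\dim M$ odd, it therefore satisfies $\tilde\eta_T=0$, and $\xi_a(Q_\Lambda)=0$ for $\Lambda\delta>|a|$.

**Lemma 5.1.** *For any crossing data on $Y$ there is a geometric family $A'$ on $Y\times S^1$, respectively on $Y\times\mathrm{pt}$, which satisfies Hypothesis 2.5 with the mirror data and is trivial outside a tube around $V$.*

*Proof.* On a tube $U$, multiply $\phi$ by a positive function to obtain a section $\tilde\phi$ with $|\tilde\phi|\leq\delta$. We arrange that $\tilde\phi=\phi$ near $V$ and $|\tilde\phi|=\delta$ near $\partial U$.

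In the odd case choose $F^\perp$ with $F\oplus F^\perp=\mathbb C^n$ over $U$, and set
$$A':=\big(-i\partial_\theta-\hat c(\tilde\phi)\big)\oplus\big(-i\partial_\theta+\delta\big).$$
Near $\partial U$ let $\Pi_+$ be the positive spectral projection of $\hat c(\tilde\phi)$. The gauge transformation $\exp(2i\delta\theta\,\Pi_+)$ identifies $A'$ with the trivial family there, and we use it to glue.

In the even case choose $F^\perp$ with $F^-\oplus F^\perp=\mathbb C^n$. Take $-\hat c(\tilde\phi)$ on $F$ with the reversed grading, and add $\delta$ times the flip on $F^\perp\oplus F^\perp$. Near $\partial U$ the unitary $A'/\delta$ identifies the odd part with the even part $\mathbb C^n$, and again we glue.

In both cases a partition of unity gives a horizontal connection which is a direct sum containing $\nabla^F$ near $V$, and is trivial outside $U$. $\square$

For the rest of this chapter let $A$ be a family over a closed manifold $B$ which satisfies Hypothesis 2.5, with $\dim\Sigma$ odd. Let $A'$ be a mirror family, and mark its objects by a prime.

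Let $s$ exchange the two copies of $F$ in $\mathcal H\oplus\mathcal H'$ and vanish on their complement. Let $\mathsf s$ be its action on spinors as in Definition 2.2. In both parities,
$$\mathsf s\text{ anticommutes with }c,\text{ with }\hat c\oplus(-\hat c),\text{ and hence with }Q_\Lambda^F\oplus Q_\Lambda'^F.\tag{5.1}$$
It follows that $\mathsf s$ identifies $S'_\Sigma$ with $S_\Sigma$ and $D'_\Sigma$ with $-D_\Sigma$. By our orientation convention,
$$\xi_{-a}(D_\Sigma')=-\xi_a(D_\Sigma),\qquad\Theta'=-\Theta.\tag{5.2}$$

Choose a cut-off $\rho$ which equals $1$ near $\Sigma$ and is supported where $A'$ has exactly the mirror data. Define the *coupled family*
$$A_m:=(A\oplus A')+m\rho s,\qquad0\leq m\leq1.$$
On $F\oplus F$ we have $A_m^2=|\phi|^2+m^2\rho^2$. Hence $A_m$ is invertible for $m>0$. The next two lemmas show that switching on $m$ changes neither side of the formula we want to prove.

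**Lemma 5.2.** *Let $a\notin\operatorname{spec}D_\Sigma$, and put*
$$\mathcal Q(\mu,a):=\big((Q_\Lambda-a)\oplus(Q_\Lambda'+a)\big)+\mu\rho\,\mathsf s.$$
*For large $\Lambda$, the operators $\mathcal Q(\mu,a)$ with $0\leq\mu\leq\Lambda$, and $\mathcal Q(\Lambda,a')$ with $|a'|\leq|a|$, are invertible.*

*Proof.* Choose $\psi_0$ and $\psi$ with support in $\{\rho=1\}$. The projection onto $F\oplus F$ commutes with $A_m$, and $|A_m|$ is bounded below on the remaining pieces uniformly in $m$. So (3.1) holds for $A_m$ with uniform constants. Take $m=\mu/\Lambda$. By (5.1),
$$\big\|\big((Q_\Lambda^F\oplus Q_\Lambda'^F)+\mu\mathsf s\big)u_0\big\|\geq\mu\|u_0\|.$$
Consequently, for $|a'|\leq|a|$,
$$\|\mathcal Q(\mu,a')u\|\geq\big(\min(\mu,c_0\Lambda)-C-|a|\big)\|u\|.$$
This settles the range $\mu\geq\mu_0:=C+|a|+1$.

For $\mu\leq\mu_0$, Proposition 3.4, applied to the direct sum, gives uniform norm resolvent convergence of $\mathcal Q(\mu,a)$ to
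$$\begin{pmatrix}D_\Sigma-a&\mu\\ \mu&-(D_\Sigma-a)\end{pmatrix}.$$
The square of this operator is $(D_\Sigma-a)^2+\mu^2$, which has a positive lower bound independent of $\mu$. $\square$

**Lemma 5.3.** *Regard $A_m$ as a family over $[0,1]\times B$. For every smooth form $\omega$,*
$$\lim_{t\to\infty}\int_{[0,1]\times B}\omega\operatorname{ch}_t=0.$$

*Proof.* The family is invertible off $\{0\}\times\Sigma$. Near this set its finite rank part is
$$\Phi=\begin{pmatrix}\hat c(\phi)&m\\ m&-\hat c(\phi)\end{pmatrix},\qquad\Phi^2=|\phi|^2+m^2.$$
We apply Lemma 4.1 and the rescaling argument of Proposition 4.2, with normal variables $(x,m)$ in the half-space $m\geq0$. The limit is an integral of the Chern form of $\Phi+(\nabla^F\oplus\nabla^F)|_\Sigma$.

Conjugation by the parallel unitary $\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ preserves this Chern form. It also reverses the sign of $\Phi$ and, in the even case, of the grading. That operation changes the sign of the Chern form, which therefore vanishes. $\square$

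## 6 The adiabatic limit formula

The original fibration need not extend over any bordism of its base. The mirror family depends only on the crossing data, and a multiple of these does extend.

**Lemma 6.1.** *Let crossing data on a closed manifold $B$ be given, with $\dim\Sigma$ odd. After replacing $B$ by finitely many disjoint copies, they extend to a spin manifold $Y$ with cylindrical ends over $B\sqcup B_1$, in such a way that $V$ does not meet the end over $B_1$.*

*Proof.* On a component of $\Sigma$, the data $(N,F,\hat c)$ amount to a principal bundle for the compact connected group
$$G=\big(\operatorname{Spin}(k)\times U(n_+)\times U(n_-)\big)/\mathbb Z_2,\qquad n_\pm=\operatorname{rank}K^\pm.$$
In addition, $T\Sigma\oplus N$ has a spin structure. By the Pontryagin–Thom theorem and the Thom isomorphism, the rational bordism groups of such objects are $H_*(BG;\mathbb Q)\otimes\Omega_*^{\mathrm{spin}}$. Both factors are rationally concentrated in even degrees. So a multiple of $\Sigma$ bounds a compact manifold $V_0$ over which all these structures extend.

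Use $\phi$ to identify a tube around $\Sigma$ with a disc bundle of $N$. Attach the disc bundle of $N|_{V_0}$ to $[0,\infty)\times B$ along this tube in $\{0\}\times B$. Round off the corners, and add a cylinder to the resulting boundary $B_1$. This gives a spin manifold $Y$.

On the attached piece let $N$ and $F$ be pulled back from $V_0$, and let $\phi$ be the tautological section. The metric and the $G$-connection extend by partitions of unity. $\square$

### 6.1 The main result

**Theorem 6.2.** *Let $A$ be a geometric family over a closed spin manifold $B$, with $\dim M$ odd, and assume Hypothesis 2.5. In every bounded interval whose endpoints are not in $\operatorname{spec}D_\Sigma$, the eigenvalues of $Q_\Lambda$ converge to those of $D_\Sigma$, with multiplicities. For $a\notin\operatorname{spec}D_\Sigma$,*
$$\lim_{\Lambda\to\infty}\xi_a(Q_\Lambda)=\lim_{T\to\infty}\int_B\hat A(B)\,\tilde\eta_T+\xi_a(D_\Sigma)+\Theta,\tag{6.1}$$
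*and both limits exist. In particular, for small $a>0$,*
$$\lim_{\Lambda\to\infty}\Big(\eta(Q_\Lambda)-\sum_{\beta\in\operatorname{spec}Q_\Lambda,\ |\beta|<a}\operatorname{sgn}\beta\Big)=2\lim_{T\to\infty}\int_B\hat A(B)\,\tilde\eta_T+\eta(D_\Sigma)+2\Theta.\tag{6.2}$$
*For large $\Lambda$ the sum has $\dim\ker D_\Sigma$ terms.*

*Proof.* The convergence of eigenvalues follows from Proposition 3.4. Formula (6.2) is the sum of (6.1) for $a$ and for $-a$.

All terms of (6.1) are additive under disjoint unions. We may therefore assume that a manifold $Y$ as in Lemma 6.1 exists. Let $A'$ be a mirror family on $Y$. It is trivial on the end over $B_1$, so this end contributes nothing to (2.2) for large $\Lambda$.

*Step 1: the mirror family.* We compute $I_{-a}(A',\Lambda)$ both by Theorem 2.3 and by Corollary 3.5. For large $\Lambda$ and all $T$ this gives
$$\xi_{-a}(Q'_\Lambda)-\int_B\hat A(B)\,\tilde\eta'_T=\xi_{-a}(D'_\Sigma)+\int_V\hat A(V)\varkappa'-\int_Y\hat A(Y)\operatorname{ch}'_T.$$
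In particular $\xi_{-a}(Q_\Lambda')$ is eventually constant. By Proposition 4.2 and Stokes' theorem, the last two terms together converge as $T\to\infty$ to
$$\int_V\big(\hat A(V)\hat A(N)-\hat A(Y)\big)\hat A(N)^{-1}\varkappa'=\Theta'.$$
So both limits exist for $A'$, and by (5.2),
$$\lim_{\Lambda\to\infty}\xi_{-a}(Q'_\Lambda)-\lim_{T\to\infty}\int_B\hat A(B)\,\tilde\eta'_T=-\xi_a(D_\Sigma)-\Theta.\tag{6.3}$$

*Step 2: the coupled family.* Restrict $A'$ to $B$, and mark the objects of the coupled family with $m=1$ by the letter $c$. Lemma 5.2 joins $(Q_\Lambda-a)\oplus(Q'_\Lambda+a)$ to $Q_\Lambda^c$ through invertible operators. Hence, for large $\Lambda$,
$$\xi_0(Q_\Lambda^c)=\xi_a(Q_\Lambda)+\xi_{-a}(Q'_\Lambda).\tag{6.4}$$
Next apply (2.1) on $[0,1]\times B$. The form $\operatorname{ch}_0$ has no $dm$-component, so Lemma 5.3 gives
$$\int_B\hat A(B)\big(\tilde\eta_T^c-\tilde\eta_T-\tilde\eta_T'\big)=\int_{[0,1]\times B}\hat A(B)\operatorname{ch}_T\xrightarrow{T\to\infty}0.\tag{6.5}$$

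The coupled family is an invertible geometric family, so Theorem 2.4 applies to it. By (6.4), (6.5) and Step 1, both limits in (6.1) exist, and their difference is the negative of (6.3). This is the claim. $\square$

The following example shows that there is no such theorem for arbitrary smooth families.

**Example 6.3.** Let $B$ be a flat $2$-torus, let the fibre be a circle of length $2\pi$, and consider
$$A=-i\partial_\theta+h\,n\cdot\sigma.$$
Here $\sigma$ denotes the Pauli matrices, $n$ takes values in $S^2$, and $0\leq h\leq\frac12$. Fix $h$ vanishing only at $y_0$, and equal to $e^{-1/|y-y_0|}$ near that point.

The Chern–Simons form of a connection with only a $d\theta$-component vanishes. Hence $\xi_0(Q_\Lambda)$ is the spectral flow along the straight path from the family $-i\partial_\theta+\frac12$. On non-constant Fourier modes the potential stays definite along this path, so the operator stays invertible there. Only the constant mode contributes.

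Let $n_0$ be constant. Obtain $n_j$ from $n_{j-1}$ by inserting a rescaled copy of a fixed map of degree one, in a disc of radius $r_j$ whose centre has distance $2r_j$ from $y_0$. For $h'\geq h$, the operator $Q=D_H+\Lambda\gamma h'\,n_j\cdot\sigma$ satisfies
$$\operatorname{Re}\langle Qu,\gamma(n_j\cdot\sigma)u\rangle\geq\int_B\big(\Lambda h-C|dn_j|\big)|u|^2.$$
It is therefore invertible for all $\Lambda\geq\Lambda_j$, with some $\Lambda_j\geq j$. Deforming $h'$ to a constant and applying the Callias theorem [An] on $\mathbb R\times B$, we find $|\xi_0(Q_{\Lambda_j})|=\deg n_j=j$.

Now choose $r_{j+1}<r_j/3$ so small that, within distance $3r_{j+1}$ of $y_0$, the function $2\Lambda_jh$ is smaller than the spectral gap of $Q_{\Lambda_j}$. The later insertions then do not change $\xi_0(Q_{\Lambda_j})$.

The derivatives of $n:=\lim_jn_j$ grow only polynomially at $y_0$, so $hn$ is smooth. The resulting family is invertible off $y_0$, and $|\eta(Q_{\Lambda_j})|=2j$.

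## 7 Applications

We turn to $D=i\partial\!\!\!/+A$ on $\mathbb R^d$, where $d\geq3$ is odd and $\partial\!\!\!/=\sum_jc^j\partial_j$ is built from Clifford matrices of minimal rank.

**Hypothesis 7.1.** The potential $A=A_0+A_1(x)$ has the properties of an abstract family in Definition 2.1, and $A(x)=A(x/|x|)$ for $|x|\geq1$. Its restriction to $B=S^{d-1}$ satisfies Hypothesis 2.5.

This includes matrix potentials, and Dirac operators on a closed manifold twisted by connections depending on $x$.

Such potentials satisfy [F1, Hypothesis 2.11] once the parameter $\alpha$ there is large enough. Indeed, $A_1$ is bounded on the whole Hilbert scale of $A_0$, and it is smooth and homogeneous at infinity. The trace formula [F1, Theorem 6.5] states that the principal trace equals
$$\frac2d(4\pi)^{-d/2}\,i^d\operatorname{tr}(c^1\cdots c^d)\,t^{d/2}\int_{\Delta_{d-1}}\int_{\mathbb R^d}\operatorname{tr}_H\bigwedge_{j=0}^{d-1}\big(dA\,e^{-ts_jA^2}\big)\,ds.\tag{7.1}$$
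If $A$ is invertible at infinity, the limit of (7.1) as $t\to\infty$ is the Fredholm index of $D$ [F1, Theorem 7.3]. By Duhamel's formula and cyclicity of the trace, (7.1) is $\pm\int_{\mathbb R^d}\operatorname{ch}_t$, with a sign independent of $A$.

To use the previous chapters, choose a smooth function $w>0$ with $w=|x|$ for $|x|\geq1$. Let $Y$ be $\mathbb R^d$ with the metric $w^{-2}dx^2$. It has a cylindrical end with $\tau=\log|x|$, and $\hat A(Y)=1$ because $Y$ is conformally flat. Conformal covariance gives
$$w^{(d+1)/2}\,D\,w^{-(d-1)/2}=i\partial\!\!\!/_Y+wA.\tag{7.2}$$
On the end this operator is $\gamma(\partial_\tau+Q_{e^\tau})$ with $\gamma=ic(d\tau)$. We orient $S^{d-1}$ so that $\gamma$ is its chirality, and we orient $Y$ accordingly.

Under (7.2), the map $D$ from $L^2_a=\langle x\rangle^{1/2-a}L^2$ to $L^2_{a+1}$ becomes an operator in $e^{-a\tau}L^2(Y)$. Its minimal and maximal domains agree, since $Y$ is complete. Its index, when defined, is
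$$\operatorname{ind}_aD=\dim(\ker D\cap L^2_a)-\dim(\ker D^*\cap L^2_{-a}).\tag{7.3}$$
The first dimension is non-increasing in $a$, and the second is non-decreasing. So if $\operatorname{ind}_aD$ is constant on $[-\frac12,\frac12]$, both dimensions are constant there, and $\operatorname{ind}_0D$ is the $L^2$-index.

**Proposition 7.2.** *For $a\notin\operatorname{spec}D_\Sigma$, the operator (7.2) is Fredholm in $e^{-a\tau}L^2(Y)$, and $\operatorname{ind}_aD=I_a(A,\Lambda)$ for large $\Lambda$.*

*Proof.* Let $w_\Lambda$ equal $w$ for $\tau\leq\log\Lambda-1$ and equal $\Lambda$ for $\tau\geq\log\Lambda$, with a fixed monotone interpolation of $\log w_\Lambda$ in between. Put $w_\infty:=w$. Conjugate $i\partial\!\!\!/_Y+w_\Lambda A$ by the weight, and let $\mathcal D_\Lambda$ be the self-adjoint graded operator with this positive part.

We claim that there are $\tau_0,c_1>0$ such that, for all large $\Lambda\leq\infty$,
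$$\|\mathcal D_\Lambda u\|\geq c_1\|u\|\quad\text{if }\operatorname{supp}u\subset\{\tau>\tau_0\}.\tag{7.4}$$

Take a quadratic partition of unity in $\tau$, with supports of length $\ell$ and derivatives $O(1/\ell)$. On each support we have $w_\Lambda=\Lambda'\lambda$, with a constant $\Lambda'\geq e^{\tau_0-\ell}$ and with $\log\lambda$ in a bounded subset of $C_b^\infty$ depending only on $\ell$.

Apply Proposition 3.4 and Remark 3.6 on $\mathbb R\times S^{d-1}$. The limit operator has positive part $\partial_\tau+D_\Sigma-a$, so it has the spectral gap $g=\operatorname{dist}(a,\operatorname{spec}D_\Sigma)$. For large $\tau_0$, each piece of $u$ therefore satisfies the lower bound $g/2$. Summation gives $\|\mathcal D_\Lambda u\|\geq(g/2-C/\ell)\|u\|$. Choosing first $\ell$ and then $\tau_0$ proves (7.4).

Since $A_0$ has compact resolvent, $\mathcal D_\Lambda$ has locally compact resolvent. By (7.4) it is Fredholm.

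Choose $\epsilon\in(0,c_1/2)$ such that $\mathcal D_\infty$ has no non-zero spectrum in $[-2\epsilon,2\epsilon]$. Let $\chi_0^2+\chi_1^2=1$, where $\chi_0$ passes from $1$ to $0$ on $[\tau_0,\log\Lambda-1]$ and both derivatives are $O(1/\log\Lambda)$. Then, as $\Lambda\to\infty$,
$$\|\mathcal D_\Lambda u\|^2\geq\|\mathcal D_\infty\chi_0u\|^2+c_1^2\|\chi_1u\|^2-o(1)\|u\|^2.$$
By the min-max principle, in each chirality the number of eigenvalues of $\mathcal D_\Lambda^2$ below $\epsilon^2$ is at most the dimension of $\ker\mathcal D_\infty$ in that chirality. The test functions $\chi_0u$ with $u\in\ker\mathcal D_\infty$ give equality. Non-zero eigenvalues occur equally often in both chiralities, so the two indices agree.

Finally, $w_\Lambda-\Lambda$ has compact support. The straight path from $w_\Lambda A$ to $\Lambda A$ gives a continuous path of Fredholm operators with a common domain, ending at the operator which defines $I_a(A,\Lambda)$. $\square$

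We can now fix the sign in (7.1). For a geometric potential which is invertible at infinity, Proposition 7.2 and Theorems 2.3 and 2.4 show that the $L^2$-index is $\lim_t\int_Y\operatorname{ch}_t$. It is non-zero for $-i\partial_\theta$ plus a small matrix potential of non-zero Callias index. Hence the sign is positive, and for every $A$,
$$\operatorname{ind}_WD=\lim_{t\to\infty}\int_Y\operatorname{ch}_t\tag{7.5}$$
whenever either limit exists.

**Theorem 7.3.** *Assume Hypothesis 7.1. Then $\operatorname{ind}_WD$ exists, and the kernels of $D$ and $D^*$ in every $L^2_a$ are finite dimensional. For $a\notin\operatorname{spec}D_\Sigma$, the operator $D$ is Fredholm from $\{u\in L^2_a:Du\in L^2_{a+1}\}$ to $L^2_{a+1}$, and*
$$\operatorname{ind}_aD=\operatorname{ind}_WD+\xi_a(D_\Sigma)+\Theta.$$
*If $\Sigma$ is a hypersurface, then $\Theta=0$.*

*Proof.* The Fredholm property and the finiteness of the kernels follow from Proposition 7.2.

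Let $A'$ be a mirror family on $S^{d-1}$. Its twisting bundle on $S^{d-1}\times S^1$ is trivial at $\theta=0$, so it is classified by $\pi_{d-1}(U(n))$. This group vanishes for large $n$, because $d-1$ is even. We may therefore trivialize the bundle and extend $A'$ to a geometric family over $Y$. By Theorems 2.3 and 6.2 and by (5.2), for large $\Lambda$,
$$I_{-a}(A',\Lambda)=\lim_{t\to\infty}\int_Y\operatorname{ch}'_t-\xi_a(D_\Sigma)-\Theta,\tag{7.6}$$
and the limit exists.

Define $A^c$ over $Y$ from $A\oplus A'$ by letting the coupling constant $m$ pass from $0$ to $1$ on a collar of the end. The index is constant along deformations with invertible tangential operators. Lemmas 5.2 and 5.3 therefore give
$$I_0(A^c,\Lambda)=I_a(A,\Lambda)+I_{-a}(A',\Lambda),\qquad\int_Y\big(\operatorname{ch}_t^c-\operatorname{ch}_t-\operatorname{ch}'_t\big)\xrightarrow{t\to\infty}0.\tag{7.7}$$

The family $A^c$ is invertible on the end. Scale its horizontal connection form to zero. By Lemma 3.1 this does not change $I_0(A^c,\Lambda)$ for large $\Lambda$. By Stokes' theorem and Lemma 4.1 it changes $\int_Y\operatorname{ch}_t^c$ by an exponentially small amount.

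The result is an abstract family which is invertible at infinity. By Proposition 7.2 and [F1, Theorem 7.3],
$$I_0(A^c,\Lambda)=\lim_{t\to\infty}\int_Y\operatorname{ch}_t^c.$$
Together with (7.6) and (7.7), this shows that the limit (7.5) exists and proves the index formula.

For a hypersurface, the two connections defining $\vartheta$ differ by the second fundamental form $\mathrm{II}$, which is off-diagonal with respect to $T\Sigma\oplus N$. By the Codazzi equation in the round sphere, the curvatures $R_u$ along the straight path between them are block diagonal. Thus $\operatorname{tr}(\mathrm{II}\wedge R_u^j)=0$ for all $j$, and $\vartheta=0$. $\square$

**Corollary 7.4.** *Assume Hypothesis 7.1 with simple crossings.*

1. *If $D_\Sigma$ has no spectrum in $[-\frac12,\frac12]$, then*
$$\dim\ker_{L^2}D-\dim\ker_{L^2}D^*=\operatorname{ind}_WD+\tfrac12\eta(D_\Sigma).$$
2. *The Witten index is a mean value of Fredholm indices:*
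$$\operatorname{ind}_WD=\lim_{L\to\infty}\frac1{L\sqrt\pi}\int_{\mathbb R}e^{-a^2/L^2}\operatorname{ind}_aD\;da.$$
3. *Let $d=3$, and let $e^{2\pi ib_j}$ be the holonomy of $\ker A$ along the $j$-th component of $\Sigma$. If all $b_j$ can be chosen in $(-\frac12,\frac12)$, then*
$$\operatorname{ind}_0D=\operatorname{ind}_WD-\sum_jb_j.$$

*Proof.* The first statement follows from the remark after (7.3).

By (1.1), the Gaussian mean of $\xi_a(D_\Sigma)$ is
$$\tfrac12\eta(D_\Sigma)-\tfrac12\sum_\beta\operatorname{sgn}\beta\,\operatorname{erfc}(|\beta|/L).$$
This tends to zero by the heat kernel formula for the eta invariant of a Dirac operator, which gives the second statement.

For $d=3$, each component of $\Sigma$ is a circle with the bounding spin structure. If its length is $\ell_j$, its spectrum is $\frac{2\pi}{\ell_j}(\mathbb Z+\frac12+b_j)$. Its eta invariant is therefore $-2b_j$. $\square$

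We end with an example in which all terms can be evaluated.

**Example 7.5.** Let $d=3$, $\kappa>1$ and $y=x/|x|$. Let $h(|x|)$ be smooth, equal to $0$ near the origin and to $1$ for $|x|\geq1$, with $h'>0$ where $0<h<1$. Put
$$A(x)=h\,(y\cdot\sigma+\kappa y_3)+1-h.$$
At infinity the eigenvalues are $\kappa y_3\pm1$, so $\Sigma$ consists of the two circles $y_3=\pm1/\kappa$.

The locus $V$ has two sheets. They lie radially over the caps $y_3\leq1/\kappa$ and $y_3\leq-1/\kappa$, and they carry the two eigenbundles of $y\cdot\sigma$. On both sheets the crossing eigenvalue decreases outwards. The Chern forms of the eigenbundles are $\pm1/4\pi$ times the area form. For a suitable choice of Clifford matrices, their integrals over the sheets are $\frac12+\frac1{2\kappa}$ and $-\frac12+\frac1{2\kappa}$. Proposition 4.2 and Corollary 7.4 give
$$\operatorname{ind}_WD=\frac1\kappa,\qquad b_1=b_2=-\frac12+\frac1{2\kappa},\qquad\operatorname{ind}_0D=1.$$
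The spectrum of $D_\Sigma$ is $(1-\kappa^{-2})^{-1/2}(\mathbb Z+\frac1{2\kappa})$, which avoids $[-\frac12,\frac12]$ for $1<\kappa<\sqrt2$. In this range the $L^2$-index equals $1$, while the Witten index varies continuously.
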